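# The cross-quantilogram and the empirical process under the optimal strong mixing condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Linton, Oka and Whang proved a functional central limit theorem for the cross-quantilogram with estimated regression quantiles. For strong mixing coefficients of order $k^{-a}$, their theorem needs $a>35$ and more than six moments of the regressors. We prove it, in a stronger sequential form, under the Doukhan–Massart–Rio condition. For bounded regressors this condition is $\sum_k\alpha(k)<\infty$. We also show that the condition cannot be weakened. The main tool is a Donsker theorem for weighted multivariate empirical processes under the same condition. For the ordinary empirical distribution function, it replaces Rio's condition $a>1$ by summability.

## 1. Setting and previous results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary. For $k\ge1$ put
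$$\alpha(k)=\sup\{|P(E\cap E')-P(E)P(E')|:\ E\in\sigma(X_t,t\le0),\ E'\in\sigma(X_t,t\ge k)\},$$
and put $\alpha(k)=1$ for $k\le0$. We identify a function $f$ with the random variable $f(X_0)$. Define
$$Q_f(u)=\inf\{s\ge0:P(|f|>s)\le u\},\qquad \|f\|_\alpha^2=\sum_{k\ge0}\int_0^{\alpha(k)}Q_f^2(u)\,du .$$

The condition $\|f\|_\alpha<\infty$ is that of Doukhan, Massart and Rio [5]. It is sharp for the central limit theorem for a single sum $\sum_t f(X_t)$ [1, 5]. For bounded nonzero $f$ it says $\sum_k\alpha(k)<\infty$. By Hölder's inequality, it holds if $E|f|^\gamma<\infty$ for some $\gamma>2$ and $\alpha(k)=O(k^{-a})$ with $a>\gamma/(\gamma-2)$.

### The cross-quantilogram

Let $X_t=(y_{1t},x_{1t},y_{2t},x_{2t})$, where $y_{it}$ is real and $x_{it}$ is a vector with first coordinate 1. Let $\mathcal T=\mathcal T_1\times\mathcal T_2$ be a product of compact subintervals of $(0,1)$. As in [7], for $\tau_i\in\mathcal T_i$ the conditional $\tau_i$-quantile of $y_{it}$ given $x_{it}$ is $x_{it}^\top\beta_i(\tau_i)$. Write $\beta(\tau)=(\beta_1(\tau_1),\beta_2(\tau_2))$ and
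$$\psi_{it}=1\{y_{it}<x_{it}^\top\beta_i(\tau_i)\}-\tau_i,\qquad \rho_k(\tau)=\operatorname{Corr}(\psi_{1t},\psi_{2,t-k}).$$

Let $\hat\beta_{i,N}(\tau_i)$ be any minimizer of $\sum_{t=1}^N\varrho_{\tau_i}(y_{it}-x_{it}^\top b)$, where $\varrho_\tau(u)=u(\tau-1\{u<0\})$. Let $\hat\psi_{it}$ be $\psi_{it}$ with $\hat\beta_{i,N}$ in place of $\beta_i$. The sample cross-quantilogram from $N$ observations is
$$\hat\rho_{k,N}(\tau)=\frac{\sum_{t=k+1}^N\hat\psi_{1t}\hat\psi_{2,t-k}}{\big(\sum_{t=k+1}^N\hat\psi_{1t}^2\ \sum_{t=k+1}^N\hat\psi_{2,t-k}^2\big)^{1/2}} .$$

### Previous results

* **With regressors.** Theorem 1 of Han, Linton, Oka and Whang [7] gives weak convergence of $\sqrt n(\hat\rho_{k,n}-\rho_k)_{k\le p}$ in $\ell^\infty(\mathcal T)^p$. Their Assumption A1 requires $\sum_j(j+1)^{2s-2}\alpha(j)^{\nu/(2s+\nu)}<\infty$ and $E|x_{it}|^{2s+\nu}<\infty$, for an integer $s\ge3$ and some $\nu\in(0,1)$. If $\alpha(j)\asymp j^{-a}$, this forces $a>35$. I know of no later weakening of A1 for this statistic under strong mixing.

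* **Without regressors.** Here the statistic is a functional of an empirical copula. The best condition I know is $\alpha(k)=O(k^{-a})$ with $a>1$. It is due to Rio [11, Ch. 7] for the empirical process, improving on Shao and Yu [13] and earlier work. It was carried to empirical copulas by Bücher and Volgushev [3] and to the sequential process by Bücher [2]. Under summability alone, Rio [11, Ch. 7] bounds the supremum of the empirical process with an extra factor $\log n$.

* **Other dependence conditions.** Summability is known to suffice for the empirical process under the stronger assumption of $\beta$-mixing [10]; see also [6]. Chen et al. [4] treat the sequential quantile regression score process under geometric $\beta$-mixing. Lee, Linton and Whang [8] study quantilograms under long memory, which is a different regime.

## 2. Results

Weak convergence and $o_p(1)$ are understood in the outer sense of [14]. Fix $p\ge1$ and put
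$$\Lambda_i(b_i)=E\big[x_{it}1\{y_{it}<x_{it}^\top b_i\}\big],\qquad G_k(b_1,b_2)=P(y_{1t}<x_{1t}^\top b_1,\ y_{2,t-k}<x_{2,t-k}^\top b_2).$$
We use the following assumptions.

**(M)** $\big\|\,|x_{10}|+|x_{20}|\,\big\|_\alpha<\infty$.

**(R1)** Given $x_{it}=x$, the variable $y_{it}$ has a distribution function $F_i(\cdot|x)$ with density $f_i(\cdot|x)$. There are $\nu,\bar f>0$ such that $f_i(x^\top\beta_i(\tau_i)+s\,|\,x)\le\bar f$ for almost all $x$, all $\tau_i\in\mathcal T_i$ and all $|s|\le\nu$.

**(R2)** For $1\le k\le p$, uniformly in $\tau\in\mathcal T$, as $h=(h_1,h_2)\to0$,
$$\Lambda_i(\beta_i(\tau_i)+h_i)-\Lambda_i(\beta_i(\tau_i))=D_i(\tau_i)h_i+o(|h_i|),$$
$$G_k(\beta(\tau)+h)-G_k(\beta(\tau))=g_{k1}(\tau)^\top h_1+g_{k2}(\tau)^\top h_2+o(|h|).$$
Here $D_i$ and $g_{ki}$ are bounded, and $v^\top D_i(\tau_i)v\ge\lambda|v|^2$ for a constant $\lambda>0$.

Define
$$\xi_t(k,\tau)=\frac{(\psi_{1t}+\tau_1)(\psi_{2,t-k}+\tau_2)-G_k(\beta(\tau))-\sum_{i=1}^2g_{ki}(\tau)^\top D_i(\tau_i)^{-1}x_{it}\psi_{it}}{\sqrt{\tau_1(1-\tau_1)\tau_2(1-\tau_2)}}.$$

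**Theorem 1.** *Assume (M), (R1) and (R2), and let $0<r_0\le1$. Uniformly in $k\le p$, $\tau\in\mathcal T$ and $r_0n\le N\le n$,*
$$\frac N{\sqrt n}\big(\hat\rho_{k,N}(\tau)-\rho_k(\tau)\big)=\frac1{\sqrt n}\sum_{t=1}^N\xi_t(k,\tau)+o_p(1).\tag{1}$$
*With $N=\lfloor nr\rfloor$, the left side converges weakly in $\ell^\infty([r_0,1]\times\mathcal T)^p$ to a tight centred Gaussian process with covariance*
$$(r\wedge r')\sum_{j\in\mathbb Z}\operatorname{Cov}\big(\xi_0(k,\tau),\xi_j(k',\tau')\big).$$

Assumptions A1–A5 of [7] imply ours, as checked at the end of Section 5. The case $r=1$ is the conclusion of their Theorem 1, with the score $x_{it}\psi_{it}$ centred as in their proof. The conditions compare as follows when $\alpha(k)\asymp k^{-a}$.

| Regressors | Previous condition | Theorem 1 |
|---|---|---|
| none | $a>1$ | $\sum_k\alpha(k)<\infty$ (no rate needed) |
| bounded | $a>35$ | $\sum_k\alpha(k)<\infty$ (no rate needed) |
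| $\gamma$ moments | at least $\gamma>6$ and $a>35$ | $\gamma>2$ and $a>\gamma/(\gamma-2)$ |

By continuous mapping, the null limit of the sup-Box–Pierce statistic of [7] holds under (M), (R1) and (R2). So does the pivotal null limit of their self-normalized statistic, when the limiting covariance matrix is nonsingular. As in [7], $p$ is fixed. I do not treat the bootstrap.

Condition (M) cannot be weakened.

**Theorem 2.** *Let $1\ge a_1\ge a_2\ge\cdots\to0$. Consider either of the following cases.*

*(i) $\sum_ka_k=\infty$.*

*(ii) $\sum_ka_k<\infty$, and $R\ge0$ is a random variable with $ER^2<\infty$ and $\sum_k\int_0^{a_k}Q_R^2=\infty$.*

*Then there is a stationary sequence with $\alpha(k)\le a_k$ for all $k\ge2$, satisfying (R1) and (R2) with $p=1$, such that $\rho_1\equiv0$ but $\sqrt n\,\hat\rho_{1,n}(\frac12,\frac12)$ is not bounded in probability. In case (i), $x_{1t}=x_{2t}=1$. In case (ii), $x_{2t}=1$ and $x_{1t}=(1,z_t)^\top$, with $|z_t|$ distributed as $R$.*

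The main tool applies to any strictly stationary sequence. Write $A=\sum_{k\ge0}\alpha(k)$ and
$$\mathbb G_n(r,f)=n^{-1/2}\sum_{1\le t\le nr}\big(f(X_t)-Ef\big),\qquad \mathbb M_n(f)=\sup_{0\le r\le1}|\mathbb G_n(r,f)|.$$

**Theorem 3.** *Let $d\ge1$ and $0<\|w\|_\alpha<\infty$. For a measurable $\mathbb R^d$-valued function $V$ and $u\in[-\infty,\infty]^d$, put*
$$f_u=w\,1\{V\le u\},\qquad \operatorname{dist}_V(u,u')=P(\{V\le u\}\,\triangle\,\{V\le u'\}).$$

*(a) $E\sup_u\mathbb M_n(f_u)\le C\|w\|_\alpha$, where $C$ depends only on $d$ and $A$.*

*(b) $\displaystyle\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_V\ E\sup_{\operatorname{dist}_V(u,u')<\delta}\mathbb M_n(f_u-f_{u'})=0.$*

*(c) For each $V$, the process $\mathbb G_n(r,f_u)$ converges weakly in the supremum norm to a tight centred Gaussian process with covariance $(r\wedge r')\sum_j\operatorname{Cov}(f_u(X_0),f_{u'}(X_j))$.*

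*The same holds with $\{V<u\}$, strict in every coordinate, in place of $\{V\le u\}$.*

In particular, **the empirical distribution function satisfies Donsker's theorem whenever $\sum_k\alpha(k)<\infty$**. To my knowledge this is new even for $d=1$. The uniformity over $V$ in (b) is what handles estimated regression quantiles, whatever the number of regressors.

## 3. Results used

We use three classical facts.

**(K1)** [11, Theorem 1.1]. If $Y$ is a function of $(X_t)_{t\le0}$ and $Y'$ is a function of $(X_t)_{t\ge k}$, then $|\operatorname{Cov}(Y,Y')|\le4\int_0^{\alpha(k)}Q_YQ_{Y'}$. In particular, $\operatorname{Var}\sum_{t=1}^Nf(X_t)\le8N\|f\|_\alpha^2$.

**(K2)** [11, Theorem 3.1]. $E\,\mathbb M_n(f)^2\le C\|f\|_\alpha^2$ for a universal constant $C$.

**(K3)** [5, Theorem 1]. If $\|f\|_\alpha<\infty$, then $\mathbb G_n(\cdot,f)$ converges weakly to a Brownian motion with variance parameter $\sum_j\operatorname{Cov}(f(X_0),f(X_j))\ge0$.

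Joint convergence in (K3) for finitely many functions follows from the Cramér–Wold device, because mixing makes the increments of any limit independent.

Suppose $0<\|w\|_\alpha<\infty$. Since $Q_w$ is nonincreasing, $A\,Ew^2\le\|w\|_\alpha^2$, so $A<\infty$. Since $\alpha$ is nonincreasing,
$$k\alpha(k)\le A,\qquad k\alpha(k)\to0.\tag{2}$$
Also $Q_{w1_G}\le Q_w1_{[0,P(G))}$, so dominated convergence gives
$$\sup_{P(G)\le\delta}\|w1_G\|_\alpha\to0\quad\text{as }\delta\to0.\tag{3}$$

## 4. Proof of Theorem 3

We cut time into blocks of length about $\sqrt n$ and chain over dyadic cells. We stop refining a coordinate of an observation as soon as its time block puts too much mass in its cell. The normalized block sums at level $l$ are then $O(2^{-2l/3})$. Treating them as independent across gaps of length $2^{l/2}\sqrt n$ costs $O(2^{-7l/6})$ per cell. This is summable over the $2^l$ cells and over all levels.

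Adaptive truncation in chaining is in the spirit of Ossiander [9]. The use of random signs comes from Rio [11, Ch. 7]. The replacement step in Lemma 2 is a dual form of Rio's coupling lemma [11, Lemma 5.2].

By splitting $w$ into positive and negative parts and rescaling, assume $w\ge0$ and $\|w\|_\alpha=1$. Unless stated otherwise, constants $C$ in this section depend only on $d$ and $A$.

### 4.1 A change of scale

**Lemma 1.** *It suffices to treat $u\in[0,1]^d$ and functions $V$ with values in $(0,1]^d$ that have the following property. For each coordinate $c$, each interval $I=(a,b]\subset(0,1]$, each $N\ge1$ and each $f$ with $|f|\le w1\{V_c\in I\}$,*
$$E|f|\le10|I|,\qquad \operatorname{Var}\sum_{t=1}^Nf(X_t)\le10|I|N.\tag{4}$$

*Proof.* Adjoin to $(X_t)$ an independent i.i.d. uniform sequence $(\zeta_t)$. This does not change the mixing coefficients. Let $H_c$ be the distribution function of $V_c$, and put
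$$U_c=H_c(V_c-)+\zeta\,\big(H_c(V_c)-H_c(V_c-)\big).$$
Then $U_c$ is uniform and $V_c=H_c^{-1}(U_c)$ almost surely [12]. So, off one null set, $\{V_c\le u_c\}=\{U_c\le H_c(u_c)\}$ for all $u_c$.

For a measurable set $G$ define
$$\kappa_k(G)=\sup\{\operatorname{Cov}(f(X_0),g(X_k)):|f|,|g|\le w1_G\},\qquad \kappa(G)=\sum_{k\in\mathbb Z}\kappa_k(G).$$
By (K1), the series converges uniformly in $G$, and $0\le\kappa\le8$. If $|f|\le w1_G$, then $\operatorname{Var}\sum_{t=1}^Nf(X_t)\le N\kappa(G)$.

For any bilinear form $B$,
$$B(f,g)+B(f',g')=\tfrac12B(f+f',g+g')+\tfrac12B(f-f',g-g').$$
Hence $\kappa(G)+\kappa(G')\le\kappa(G\cup G')$ for disjoint $G,G'$.

For $G\subset G'$, Cauchy–Schwarz gives $0\le\kappa_k(G')-\kappa_k(G)\le2\|w\|_2\|w1_{G'\setminus G}\|_2$. So $s\mapsto\kappa(\{U_c\le s\})$ is continuous. Therefore
$$h_c(s)=\tfrac1{10}\big(s+E[w1\{U_c\le s\}]+\kappa(\{U_c\le s\})\big)$$
is continuous and strictly increasing, with $h_c(0)=0$ and $h_c(1)\le1$.

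Replace $V_c$ by $h_c(U_c)$ and $u_c$ by $h_c(H_c(u_c))$. Off a null set this preserves every $f_u$. The set $\{h_c(U_c)\in I\}$ has the form $\{s<U_c\le s'\}$ with $h_c(s')-h_c(s)\le|I|$. Superadditivity of $\kappa$ now gives (4). ∎

### 4.2 Two lemmas on blocks

Put $q=\lceil\sqrt n\,\rceil\le2\sqrt n$. Cut $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_m$ of length $q$, the last possibly shorter. Then $m\le q$. For integrable random variables $z=(z_t)_{t\le n}$ write
$$[z]=\max_{N\le n}\Big|\sum_{t=1}^N(z_t-Ez_t)\Big|.$$

**Lemma 2.** *Let $l\ge0$ and $b=K2^{-2l/3}$. Suppose that, for $t\in B_j$, the variable $z_t$ is a function of $(X_s)_{s\in B_j}$. Suppose also that*
$$\max_j\sum_{t\in B_j}|z_t|\le b,\qquad \sum_j\operatorname{Var}\sum_{t\in B_j}z_t\le b.$$
*Then, with $C$ depending only on $K$ and $A$,*
$$E\big([z]-C(l+1)2^{-l/12}\big)_+\le C\,2^{-l}\,2^{-l/12}.$$

*Proof.* Put $M=\lceil2^{l/2}\rceil$ and $s=\sqrt{Mb}+2Mb\le C2^{-l/12}$. Group the blocks into consecutive groups of $M$, the last possibly smaller. Let $Y_i$ be the sum of $z_t-Ez_t$ over the $i$th group.

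Then $|Y_i|\le2Mb\le s$. By Cauchy–Schwarz, $\sum_i\operatorname{Var}Y_i\le Mb\le s^2$. Let $S^*$ denote the largest absolute partial sum of its arguments. An incomplete group contributes at most $s$, so
$$[z]\le s+S^*(Y_1,Y_3,\dots)+S^*(Y_2,Y_4,\dots).$$

The function $(S^*-ls)_+$ is 1-Lipschitz in each argument. In each of the two lists, replace the variables by independent copies one at a time, starting with the last.

Consider the step that replaces $Y_i$, where $i\ge3$. The later arguments are already independent of everything else, so we integrate them out. This leaves a function $\chi(Y',y)$ that is 1-Lipschitz in $y$, where $Y'=(Y_{i-2},Y_{i-4},\dots)$. Write $\chi$ as the integral of its derivative in $y$. The expectation then changes by
$$\Big|\int_{-2Mb}^{2Mb}\operatorname{Cov}\big(\partial_y\chi(Y',y),\,1\{Y_i>y\}\big)\,dy\Big|\le16Mb\,\alpha(Mq),$$
by (K1). There are at most $m/M$ such steps. By (2), the total change is at most $16bm\,\alpha(Mq)\le16Ab/M$.

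For the independent copies, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ gives $Ee^{\pm Y_i/s}\le\exp(\operatorname{Var}Y_i/s^2)$. Doob's inequality gives $P(S^*>xs)\le2e^{1-x}$, and so $E(S^*-ls)_+\le2se^{1-l}$. Altogether,
$$E\big([z]-(2l+1)s\big)_+\le4se^{1-l}+16Ab/M\le C2^{-l}2^{-l/12}+C2^{-7l/6}.\qquad∎$$

**Lemma 3.** *Put $Z_j(f)=n^{-1/2}\sum_{t\in B_j}(f(X_t)-Ef)$. For each $\eta>0$,*
$$\sup_{0\le f\le w}\ \sum_jE\big[|Z_j(f)|\,1\{|Z_j(f)|>\eta\}\big]\to0\quad\text{as }n\to\infty.$$

*Proof.* Write $f=f'+f''$ with $f'=f1\{w\le K\}$, and use
$$|x+y|\,1\{|x+y|>\eta\}\le16x^4/\eta^3+4y^2/\eta .$$
By (K1), $\sum_jEZ_j(f'')^2\le8\|w1\{w>K\}\|_\alpha^2$. By (3), this is small for large $K$.

Now fix $K$ and let $g_t=f'(X_t)-Ef'$. If $t_1\le t_2\le t_3\le t_4$ have largest consecutive gap $k$, then (K1) applied at that gap gives
$$|Eg_{t_1}g_{t_2}g_{t_3}g_{t_4}|\le4K^4\alpha(k)+16K^4\alpha(t_2-t_1)\alpha(t_4-t_3).$$
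A block contains at most $3q(k+1)^2$ such quadruples. Hence
$$\sum_jEZ_j(f')^4\le CK^4\frac m{n^2}\Big(q\sum_{k<q}(k+1)^2\alpha(k)+q^2A^2\Big).$$
By (2), the sum over $k$ is $o(q^2)$. So the right side is $o(q^4/n^2)=o(1)$. ∎

### 4.3 Chaining

Fix $l_0\ge0$. Let $\pi u$ be $u$ with each coordinate rounded down to a multiple of $2^{-l_0}$.

**Proposition 4.** *Under (4),*
$$E\sup_u\mathbb M_n(f_u-f_{\pi u})\le C\sum_{l\ge l_0}(l+2)^d2^{-l/12}+2\Delta_n.$$
*Here $\Delta_n\le d\,2^{2l_0/3}$, and for fixed $l_0$ we have $\Delta_n\to0$ uniformly in $V$.*

*Proof.* **Step 1: heavy tiles.** Write $\bar w_t=w(X_t)/\sqrt n$ and $V_t=V(X_t)$. Let $\mathcal D_l$ be the partition of $(0,1]$ into the intervals $(i2^{-l},(i+1)2^{-l}]$.

A *tile* of level $l$ is a triple $(j,c,I)$ with $j\le m$, $c\le d$ and $I\in\mathcal D_l$. Its mass is
$$\mu_j=\mu_j(c,I)=\sum_{t\in B_j}\bar w_t1\{V_{tc}\in I\}.$$
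The tile is *heavy* if $\mu_j>\eta_l:=40\cdot2^{-2l/3}$. By (4),
$$E\mu_j\le20\cdot2^{-l}\le\eta_l/2,\qquad \sum_j\operatorname{Var}\mu_j\le10\cdot2^{-l}.\tag{5}$$
So a heavy tile satisfies $\mu_j\le2(\mu_j-E\mu_j)$. For fixed $(c,I)$ this gives
$$\sum_jE\mu_j^21\{\mu_j>\eta_l\}\le40\cdot2^{-l},\qquad \sum_jE\mu_j1\{\mu_j>\eta_l\}\le2^{-l/3},\qquad \sum_jP(\mu_j>\eta_l)\le2^{l/3}.\tag{6}$$

Let $\mathcal H_{j,l}$ be the event that block $j$ has a heavy tile of some level between $l_0$ and $l$, in any coordinate. By (6),
$$\sum_jP(\mathcal H_{j,l})\le d\sum_{i\le l}2^{4i/3}\le2d\,2^{4l/3}.\tag{7}$$

Define $\Delta_n$ as the sum of $E\mu_j1\{\mu_j>\eta_{l_0}\}$ over all tiles of level $l_0$. The bound on $\Delta_n$ follows from (6). Its uniform convergence to zero follows from Lemma 3 with $\eta=\eta_{l_0}/2$.

**Step 2: stopped rounding.** For $t\in B_j$, let $\ell_{tc}$ be the least $l\ge l_0$ for which the level-$l$ tile $(j,c,I)$ with $V_{tc}\in I$ is heavy. It is finite when $\bar w_t>0$, because $\eta_l\to0$. Times with $\bar w_t=0$ contribute nothing below.

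For $l_0\le l\le\infty$, let $V^l_{tc}$ be the right endpoint of the dyadic interval of level $\min(l,\ell_{tc})$ that contains $V_{tc}$. These numbers are nonincreasing in $l$ and are at least $V_{tc}$. They depend only on the observations in block $j$. Moreover $\{V_t^{l_0}\le u\}=\{V_t\le\pi u\}$.

Pass from $V^l_t$ to $V_t^{l+1}$ one coordinate at a time. This gives
$$\bar w_t\big(1\{V_t\le u\}-1\{V_t\le\pi u\}\big)=\sum_{l\ge l_0}\sum_{c=1}^dz_t^{l,c}(u)+z_t^\infty(u),$$
where
$$z_t^{l,c}(u)=\bar w_t\,1\{V_{tc}^{l+1}\le u_c<V_{tc}^l\}\,1\{\tilde V_t\le u_{-c}\},\qquad z_t^\infty(u)=\bar w_t\big(1\{V_t\le u\}-1\{V_t^\infty\le u\}\big).$$
Here $u_{-c}$ omits coordinate $c$, and $\tilde V_t=(V^{l+1}_{t1},\dots,V^{l+1}_{t,c-1},V^l_{t,c+1},\dots,V^l_{td})$.

All terms are nonnegative, so expectations can be taken term by term. Hence
$$\mathbb M_n(f_u-f_{\pi u})\le\sum_{l,c}[z^{l,c}(u)]+[z^\infty(u)].\tag{8}$$

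**Step 3: one link.** Fix $l$ and $c$. For $I\in\mathcal D_l$, let $I^-\in\mathcal D_{l+1}$ be its left half. For a deterministic function $g$ with $|g|\le1$, put
$$z_t(I,g)=\bar w_t\,1\{V_{tc}\in I^-,\ \ell_{tc}>l\}\,g(\tilde V_t).$$
If $u_c\in[a+2^{-l-1},a+2^{-l})$ for some $I=(a,a+2^{-l}]\in\mathcal D_l$, then $z^{l,c}(u)=z(I,1\{\cdot\le u_{-c}\})$. Otherwise $z^{l,c}(u)=0$.

We check that Lemma 2 applies to $z(I,g)$. If $z_t(I,g)\ne0$ for some $t\in B_j$, then the tile $(j,c,I)$ is not heavy. So $\sum_{t\in B_j}|z_t(I,g)|\le\eta_l$.

Off $\mathcal H_{j,l}$, every stopping level in block $j$ exceeds $l$. There $z_t(I,g)=n^{-1/2}f(X_t)$ for a fixed function $f$ with $|f|\le w1\{V_c\in I\}$. Thus the block sums of $z_t(I,g)$ and of $n^{-1/2}f(X_t)$ differ by at most $2\mu_j1_{\mathcal H_{j,l}}$. By (4), (5) and (7),
$$\begin{aligned}\sum_j\operatorname{Var}\sum_{t\in B_j}z_t(I,g)&\le20\cdot2^{-l}+16\sum_j\Big(\operatorname{Var}\mu_j+(E\mu_j)^2P(\mathcal H_{j,l})\Big)\\&\le C2^{-l}+C2^{-2l}2^{4l/3}\le C2^{-2l/3}.\end{aligned}$$
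Lemma 2 therefore gives, with $\theta_l=C(l+1)2^{-l/12}$,
$$E\big([z(I,g)]-\theta_l\big)_+\le C2^{-l}2^{-l/12}.\tag{9}$$

**Step 4: the supremum over $u$.** The coordinates of $\tilde V_t$ are multiples of $2^{-l-1}$, so we may round $u_{-c}$ down to that grid. Each interval $(0,i2^{-l-1}]$ is a disjoint union of dyadic intervals of distinct levels in $\{0,\dots,l+1\}$.

Consider the $(l+2)^{d-1}$ partitions $\mathcal D_{i_1}\times\dots\times\mathcal D_{i_{d-1}}$ with all indices at most $l+1$. The box $(0,u_{-c}]$ is a disjoint union of cells of these partitions, with at most one cell from each. When $d=1$ there is one trivial partition.

Fix one such partition $\mathcal P$. Take independent fair signs $\varepsilon_S$, $S\in\mathcal P$, and put $g_\varepsilon=\sum_S\varepsilon_S1_S$. Then $|g_\varepsilon|\le1$. By linearity, $z(I,1_S)=E_\varepsilon[\varepsilon_Sz(I,g_\varepsilon)]$, and so
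$$\max_{S\in\mathcal P}[z(I,1_S)]\le E_\varepsilon[z(I,g_\varepsilon)].$$
By (9),
$$E\max_{I\in\mathcal D_l}\max_{S\in\mathcal P}[z(I,1_S)]\le\theta_l+\sum_{I\in\mathcal D_l}E_\varepsilon E\big([z(I,g_\varepsilon)]-\theta_l\big)_+\le C(l+1)2^{-l/12}.$$
Summing over the partitions,
$$E\sup_u[z^{l,c}(u)]\le C(l+2)^d2^{-l/12}.\tag{10}$$

**Step 5: the remainder.** Put $\mu_j^*(c,I)=\mu_j(c,I)$ if the tile $(j,c,I)$ is heavy and no tile $(j,c,I')$ of level at least $l_0$ with $I'\supsetneq I$ is heavy. Otherwise put $\mu_j^*(c,I)=0$.

If $z_t^\infty(u)\ne0$, then $V_{tc}\le u_c<V_{tc}^\infty$ for some $c$. So $u_c$ and $V_{tc}$ lie in the same interval of level $\ell_{tc}$. Consequently, for all $u$,
$$\sum_{t\le n}z_t^\infty(u)\le\mathcal R:=\sum_{c=1}^d\sum_{l\ge l_0}\max_{I\in\mathcal D_l}\sum_j\mu_j^*(c,I).$$
Since $z_t^\infty(u)\ge0$, we get $E\sup_u[z^\infty(u)]\le2E\mathcal R$.

Level $l_0$ contributes at most $\Delta_n$ to $E\mathcal R$. Now let $l>l_0$. If $\mu_j^*\neq0$, the parent tile is not heavy, so $\mu_j^*\le\eta_{l-1}$. By (6),
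$$\sum_j\operatorname{Var}\mu_j^*\le40\cdot2^{-l},\qquad \sum_jE\mu_j^*\le2^{-l/3}.$$
Apply Lemma 2 with the single nonzero term $\mu_j^*$ in block $j$, and sum its bound over the $2^l$ intervals. This gives
$$E\max_{I\in\mathcal D_l}\sum_j\mu_j^*(c,I)\le2^{-l/3}+C(l+1)2^{-l/12}.$$
Together with (8) and (10), this proves the proposition. ∎

### 4.4 End of the proof

(a) Take $l_0=0$. Then $f_{\pi u}$ is $0$ or $w$, so Proposition 4 and (K2) give the bound.

(b) Divide the index set into the at most $(2^{l_0}+1)^d$ cells on which $\pi u$ is constant. For each ordered pair of cells that contains a pair $(u,u')$ with $\operatorname{dist}_V(u,u')<\delta$, select one such pair.

The supremum in (b) is at most $4\sup_u\mathbb M_n(f_u-f_{\pi u})$ plus the sum of $\mathbb M_n(f_u-f_{u'})$ over the selected pairs. By (K2), this sum has expectation at most
$$C(2^{l_0}+1)^{2d}\sup_{P(G)\le\delta}\|w1_G\|_\alpha .$$
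Let $n\to\infty$, then $\delta\to0$ using (3), and then $l_0\to\infty$. All bounds are uniform in $V$.

Indicators of open orthants are pointwise limits of indicators of closed ones. So (a) and (b) extend to open orthants.

(c) For either kind of orthant, $\operatorname{dist}_V$ is totally bounded, since it is at most the sum of the differences of the marginal probabilities. Applying (K3) on a finite net and using (b) gives asymptotic tightness [14, Theorem 1.5.6]. The finite-dimensional limits follow from (K3). ∎

## 5. Proof of Theorem 1

We apply Theorem 3 to the sequence $(X_t,\dots,X_{t-p})$. Its mixing coefficients are at most $\alpha(j-p)$, so (M) still holds. Note that $|x_{it}|\ge1$, and that $E|x_{it}|^2<\infty$ by (M).

**Lemma 5.** *Let $(w,J)$ be one of the following pairs:*

* *$w=1$ and $J(b)=1\{y_{1t}<x_{1t}^\top b_1,\ y_{2,t-k}<x_{2,t-k}^\top b_2\}$;*
* *$w$ a function of $x_{it}$ with $|w|\le|x_{it}|$, and $J(b)=1\{y_{it}<x_{it}^\top b_i\}$.*

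*Then for each $K$, uniformly in $\tau\in\mathcal T$ and $|v|\le K$,*
$$\mathbb M_n\big(wJ(\beta(\tau)+v/\sqrt n)-wJ(\beta(\tau))\big)=o_p(1),\tag{11}$$
$$n^{-1/2}\sum_{t=1}^n|x_{it}|\,1\{y_{it}=x_{it}^\top(\beta_i(\tau_i)+v_i/\sqrt n)\}=o_p(1).\tag{12}$$

*Proof.* We may assume $w\ge0$. We drop time indices, and $i$ runs over the one or two series that occur in $J$. Fix $\epsilon\in(0,1)$ and a point $v^0$ of a finite $\epsilon$-net of the ball $\{|v|\le K\}$. Put
$$\delta_i^\pm=\frac{x_i^\top v_i^0\pm2\epsilon|x_i|}{\sqrt n},\qquad U_i=F_i(y_i|x_i),\qquad U_i^\pm=F_i(y_i-\delta_i^\pm\,|\,x_i).$$
Let $J_\tau^\pm$ be $J$ with the thresholds $x_i^\top\beta_i(\tau_i)+\delta_i^\pm$. For any distribution function, $y<F^{-1}(\tau)$ is equivalent to $F(y)<\tau$. So
$$J(\beta(\tau))=1\{U<\tau\},\qquad J_\tau^\pm=1\{U^\pm<\tau\}.$$

On the event $(K+2)|x_i|\le\nu\sqrt n$ we have $|\delta_i^\pm|\le\nu$, so (R1) applies. The complement is negligible, because $E|x_i|^2<\infty$ gives $\sqrt n\,E|x_i|1\{(K+2)|x_i|>\nu\sqrt n\}\to0$. Hence, uniformly in $\tau$,
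$$E|J_\tau^\pm-J(\beta(\tau))|\to0,\qquad \sqrt n\,E\,w(J_\tau^+-J_\tau^-)\le4\bar f\epsilon\sum_iE|x_i|^2+o(1).\tag{13}$$

Both $J(\beta(\tau))$ and $J^\pm_\tau$ are indicators of open orthants of $V=(U,U^\pm)$. This $V$ depends on $n$, which Theorem 3(b) allows. By the first part of (13),
$$\sup_\tau\mathbb M_n\big(wJ_\tau^\pm-wJ(\beta(\tau))\big)=o_p(1).$$

If $|v-v^0|\le\epsilon$, then $\delta_i^-<x_i^\top v_i/\sqrt n<\delta_i^+$. So $J_\tau^-\le J(\beta(\tau)+v/\sqrt n)\le J_\tau^+$. Whenever $f^-\le f\le f^+$,
$$\mathbb M_n(f)\le\max_\pm\mathbb M_n(f^\pm)+\sqrt n\,E(f^+-f^-).$$
Thus the supremum in (11) is at most $C\epsilon+o_p(1)$.

In the one-series case, the indicator in (12) is at most $J^+_\tau-J^-_\tau$. Taking $w=|x_i|$ gives the same bound for (12). Finally let $\epsilon\to0$. ∎

**Regression quantiles.** The following convexity argument is standard. Fix $i$ and drop it from the notation. Put $r=N/n$ and
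$$\Psi_{N,\tau}(v)=n^{-1/2}\sum_{t=1}^Nx_t\big(1\{y_t<x_t^\top(\beta(\tau)+v/\sqrt n)\}-\tau\big).$$
This is a subgradient of the convex function
$$L(v)=\sum_{t=1}^N\varrho_\tau\big(y_t-x_t^\top(\beta(\tau)+v/\sqrt n)\big).$$

All estimates below are uniform in $\tau$ and $r_0n\le N\le n$. We have $E\Psi_{N,\tau}(0)=0$, so Theorem 3(a) gives $\Psi_{N,\tau}(0)=O_p(1)$. By (11) and (R2), uniformly in $|v|\le K$,
$$\Psi_{N,\tau}(v)=\Psi_{N,\tau}(0)+rD(\tau)v+o_p(1).\tag{14}$$

On the sphere $|v|=K$,
$$v^\top\Psi_{N,\tau}(v)\ge r_0\lambda K^2-K|\Psi_{N,\tau}(0)|-o_p(1).$$
For large $K$ and $n$, with probability close to one, this is positive for all $N$, $\tau$ and $|v|=K$. On that event, for $s>1$,
$$L(sv)\ge L(v)+(s-1)v^\top\Psi_{N,\tau}(v)>L(v),$$
so every minimizer lies in the ball. Hence $\hat v=\sqrt n(\hat\beta_N(\tau)-\beta(\tau))=O_p(1)$.

Zero is a subgradient of $L$ at $\hat v$. Two subgradients at the same point differ by at most the left side of (12). So $\Psi_{N,\tau}(\hat v)=o_p(1)$. Restore the index $i$. Using (14), and separately the first coordinate of $\Psi_{N,\tau}(\hat v)$, we obtain
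$$r\hat v_i=-D_i(\tau_i)^{-1}n^{-1/2}\sum_{t=1}^Nx_{it}\psi_{it}+o_p(1),\qquad n^{-1/2}\sum_{t=1}^N\hat\psi_{it}=o_p(1).\tag{15}$$

**The statistic.** Let $J$ be the joint indicator of Lemma 5, and let $J_t$ be its value at time $t$. We have the identities
$$\hat\psi_{1t}\hat\psi_{2,t-k}=J_t(\hat\beta_N)-\tau_1\tau_2-\tau_2\hat\psi_{1t}-\tau_1\hat\psi_{2,t-k},\qquad \hat\psi_{it}^2=\tau_i(1-\tau_i)+(1-2\tau_i)\hat\psi_{it}.$$
Adding or removing $k$ bounded summands is negligible. By (15), $N^{-1}$ times the denominator of $\hat\rho_{k,N}$ equals
$$\sqrt{\tau_1(1-\tau_1)\tau_2(1-\tau_2)}+o_p(n^{-1/2}).$$
By (15), (11) and (R2),
$$\begin{aligned}n^{-1/2}\sum_{t=k+1}^N\big(\hat\psi_{1t}\hat\psi_{2,t-k}-E\psi_{1t}\psi_{2,t-k}\big)&=n^{-1/2}\sum_{t=1}^N\big(J_t(\hat\beta_N)-G_k(\beta(\tau))\big)+o_p(1)\\&=\mathbb G_n\big(r,J(\beta(\tau))\big)+\sum_ig_{ki}(\tau)^\top r\hat v_i+o_p(1).\end{aligned}$$
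Substituting (15) gives (1).

The sum on the right of (1) is a finite sum of processes covered by Theorem 3(c), each multiplied by a bounded deterministic function of $\tau$. It is therefore asymptotically tight. Since $|\xi_t(k,\tau)|\le C(|x_{1t}|+|x_{2t}|)$, (K3) gives the finite-dimensional limits. ∎

**Assumptions A1–A5 of [7] imply ours.** A1 implies (M) by Hölder's inequality. A2 and A3 say that the conditional density is bounded above and below at the relevant quantiles, and is equicontinuous there. This gives (R1). Next,
$$\Lambda_i(\beta_i+h)-\Lambda_i(\beta_i)=E\Big[x_i\int_0^{x_i^\top h}f_i(x_i^\top\beta_i+s\,|\,x_i)\,ds\Big].$$
Replace the integrand by its value at $s=0$. With $\nu(\epsilon)$ as in A3, the error is at most $\epsilon|h||x_i|^2$ when $|x_i||h|\le\nu(\epsilon)$, and at most $C_\epsilon|h||x_i|^2$ otherwise. Since $E|x_i|^2<\infty$, the first expansion in (R2) holds with $D_i=E[f_i(x_i^\top\beta_i|x_i)x_ix_i^\top]$. This matrix is uniformly positive definite by A2 and A5. The expansion of $G_k$ is the one that [7] derives from A4 in the proof of its Proposition A5, where the intercept is also assumed.

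## 6. Proof of Theorem 2

In case (i) put $R\equiv1$. Then in both cases $\sum_k\int_0^{a_k}Q_R^2=\infty$ and $ER>0$.

**A hidden sign process.** For $u>0$ let $L(u)=1+\#\{k\ge1:a_k>2u\}$. Take a Poisson process on $\mathbb Z\times(0,\infty)$ with intensity $du/L(u)$ on each line $\{j\}\times(0,\infty)$. Give each point an independent fair sign.

Say that the point $(j,u)$ has *height* $u$ and *covers* the times $j,\dots,j+L(u)-1$. The heights of the points covering a given time form a Poisson process of unit rate. Let $\Gamma_t$ be the least height covering $t$, and let $\theta_t$ be the sign of that point. Then $R_t=Q_R(1-e^{-\Gamma_t})$ has the law of $R$.

A point that covers both a time $\le0$ and a time $\ge k$ covers 0 and has height less than $a_k/2$. The event $\mathcal E$ that such a point exists has probability at most $a_k/2$. Given $\mathcal E^c$, the families $(\Gamma_t,\theta_t)_{t\le0}$ and $(\Gamma_t,\theta_t)_{t\ge k}$ are independent. So the stationary sequence $(\Gamma_t,\theta_t)$ has $k$th mixing coefficient at most $2P(\mathcal E)\le a_k$. In particular it is ergodic.

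**Claim.** $T_n=n^{-1/2}\sum_{t=1}^nR_t\theta_t$ *is not bounded in probability.*

Given the unsigned points, $T_n$ is a weighted sum of independent signs, with variance
$$\sigma_n^2=n^{-1}\sum_{t,t'\le n}R_t^21\{\Gamma_t=\Gamma_{t'}\}.$$
By the ergodic theorem, $\liminf_n\sigma_n^2\ge\sum_{k\ge1}ER_0^21\{\Gamma_0=\Gamma_k\}$ almost surely.

The heights of the points covering both 0 and $k$ have intensity $(1-k/L(u))_+\,du$. Such a point is the lowest at both times with probability at least $e^{-2u}$. The Mecke formula therefore gives
$$\sum_{k\ge1}ER_0^21\{\Gamma_0=\Gamma_k\}\ge\int_0^{1/2}Q_R^2(1-e^{-u})\,\frac{L(u)-1}2\,e^{-2u}\,du\ge\frac1{4e}\sum_k\int_0^{a_k}Q_R^2=\infty,$$
where we used $Q_R(1-e^{-u})\ge Q_R(2u)$. So $\sigma_n\to\infty$ almost surely. By the Paley–Zygmund inequality, $|T_n|\ge\sigma_n/2$ with conditional probability at least $3/16$. This proves the claim.

**The data.** Let $(e_t)$ and $(y_{2t})$ be i.i.d. standard normal sequences, independent of each other and of the above. Put
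$$s_t=\operatorname{sgn}(y_{2,t-1}),\qquad y_{1t}=s_t\theta_t|e_t|,\qquad z_t=s_tR_t,$$
and take the regressors stated in the theorem. For $k\ge2$, disjoint sets of normal variables enter the past and the future, so $\alpha(k)\le a_k$.

The variable $y_{1t}$ is standard normal and independent of $(z_t,y_{2,t-1})$. This gives $\rho_1\equiv0$, condition (R1), and the expansions of $\Lambda_i$ in (R2).

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. In case (i), $G_1(a,c)=\Phi(a)\Phi(c)$. In case (ii) the true slope is zero, and uniformly in $a$ and $c$,
$$G_1((a,b),c)=\Phi(a)\Phi(c)+b\,\varphi(a)\,E[z_t1\{y_{2,t-1}<c\}]+O(b^2).$$
The last expectation is bounded and Lipschitz in $c$. So (R2) holds in both cases.

Let $d_t$ be the sign of the residual of $y_{1t}$ in the median regression. Given everything except $(e_t)$, the $y_{1t}$ are independent and have densities. So almost surely at most two residuals vanish. Subtracting the sample median from an i.i.d. normal sample changes $O_p(\sqrt n)$ signs. Applying this to $(y_{2t})$ gives
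$$\sqrt n\,\hat\rho_{1,n}(\tfrac12,\tfrac12)=n^{-1/2}\sum_{t=1}^ns_td_t+O_p(1).\tag{16}$$

**Case (i).** The $y_{1t}$ are also i.i.d. normal, because the $s_t$ are i.i.d. fair signs independent of $(\theta_t,e_t)$. So $d_t=s_t\theta_t$ with $O_p(\sqrt n)$ exceptions. Then (16) equals $T_n+O_p(1)$, and the claim applies.

**Case (ii).** Suppose that (16) is $O_p(1)$. Let $\hat u/\sqrt n$ and $\hat v/\sqrt n$ be the fitted intercept and slope. For $\sigma=\pm1$ put
$$H_\sigma(u,v)=n^{-1/2}\sum_{t=1}^n1\{s_t=\sigma\}\operatorname{sgn}\Big(\theta_t|e_t|-\frac{u+vR_t}{\sqrt n}\Big).$$
The first-order condition for the intercept gives $|\sum_td_t|\le2$. Hence
$$H_\sigma(\sigma\hat u,\hat v)=\frac1{2\sqrt n}\sum_t(s_t+\sigma)d_t=O_p(1).\tag{17}$$

The function $H_\sigma$ is nonincreasing in each argument. For fixed $(u,v)$, its mean tends to $-\varphi(0)(u+vER)$. By (K1), its variance is at most $8A<\infty$.

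Choose $\sigma$ with $\sigma\hat u=|\hat u|$. If $\hat v>K$, then $H_\sigma(\sigma\hat u,\hat v)\le H_\sigma(0,K)$. By Chebyshev's inequality and (17), $\limsup_nP(\hat v>K)\to0$ as $K\to\infty$. The opposite choice of $\sigma$ handles $\hat v<-K$, so $\hat v=O_p(1)$. If $|\hat v|\le K$ and $|\hat u|>K'$, compare in the same way with $H_\sigma(K',-K)$. This gives $\hat u=O_p(1)$.

The first-order condition for the slope is $\sum_tR_ts_td_t'=0$, where $|d_t'|\le1$ and $d'_t=d_t$ at nonzero residuals. Moreover $s_td_t'=\theta_t$ unless $|e_t|\le(|\hat u|+|\hat v|R_t)/\sqrt n$. So on the event $|\hat u|,|\hat v|\le K$,
$$|T_n|\le2n^{-1/2}\sum_{t=1}^nR_t\,1\{|e_t|\le K(1+R_t)/\sqrt n\}.$$
The right side has expectation at most $2K\,E[R(1+R)]<\infty$. Thus $T_n=O_p(1)$, which contradicts the claim. ∎
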